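\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{exa}{Example}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\order}{\mathcal O}
\newcommand{\hFE}{h_{\mathrm{FE}}}
\newcommand{\hBD}{h_{\mathrm{BD}}}

\title{Sharp order barriers for unconditionally strong stability preserving two-derivative methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Implicit two-derivative methods can be strong stability preserving (SSP) for every step size, if the problem satisfies a backward derivative condition in addition to the forward Euler condition. Runge--Kutta methods of this kind were known up to order four. We determine the highest order that they can have. It is six for diagonally implicit methods and seven for fully implicit ones. The bound seven persists when any number of previous steps is used, and it is attained by diagonally implicit two-step formulae for every step-size ratio. We also prove that the known sufficient conditions for the unconditional SSP property are necessary. The existence proofs are based on convex duality.
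\end{abstract}

\section{Introduction}
Step-size restrictions for implicit strong stability preserving (SSP) methods have been investigated for over forty years \cite{Sp83,Kr91,Sp07}. Classical methods of order greater than one are never free of them. For $s$-stage Runge--Kutta methods the limit is $2s$ times the forward Euler step, as was proved recently in \cite{WYZ}; see also \cite{GGHLST}. Gottlieb, Grant, Hu and Shu \cite{GGHS} removed the restriction by using the second time derivative. In this work, we determine the maximal order of such unconditionally SSP methods.

The additional hypothesis in \cite{GGHS}, called the backward derivative condition, holds for stiff relaxation terms such as the BGK collision operator. There a restriction proportional to the forward Euler step would be prohibitive. Diagonally implicit methods of orders two, three and four are given in \cite{GGHS}, where no fifth-order method was found. The subject is reviewed in \cite{GG}. To our knowledge, neither a method of order five nor any upper bound on the order has appeared. Order barriers are known for several classes of conditionally SSP methods: four and six for explicit and implicit Runge--Kutta methods \cite{Kr91}, eight for explicit two-step Runge--Kutta methods \cite{KGM}, and six for explicit two-derivative methods under a Taylor series condition \cite{GGS}. None of these results covers the present class.

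Our approach comes from the treatment of SSP linear multistep methods by Hadjimichael, Ketcheson, L\'oczi and N\'emeth \cite{HKLN}, which builds on \cite{NK}. By Farkas' lemma, either a formula with non-negative coefficients exists on a given non-uniform grid, or a polynomial certifies that there is none. They obtain upper bounds by exhibiting a certificate, and existence by ruling out all certificates. For multistage methods the order conditions are nonlinear in the coefficients, so there is no linear program. However, methods can be run side by side and averaged, so their \emph{error expansions} form a convex set. We apply the same alternative to this set.

We establish the following results:
\begin{itemize}
\item a characterization of unconditionally SSP two-derivative formulae (Theorem \ref{thm:char});
\item the order barrier six for diagonally implicit one-step formulae, and seven in general (Theorem \ref{thm:barrier});
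\item existence of one-step formulae that attain each barrier (Theorem \ref{thm:onestep});
\item existence of diagonally implicit two-step formulae of order seven for every step-size ratio (Theorem \ref{thm:twostep}).
\end{itemize}

Section \ref{sec:methods} describes the methods and their SSP property. The barriers and the existence theorems are stated in Section \ref{sec:main}. Section \ref{sec:blocks} gives the low-order examples from which the constructions start. The proofs follow the conclusions, in Sections \ref{sec:proofchar} and \ref{sec:proofs}.

Two questions are not addressed here:
\begin{itemize}
\item the smallest number of stages needed for orders five to seven;
\item the maximal order of the implicit--explicit methods of \cite{GGHS}, and of general linear methods that pass quantities other than solution values between steps.
\end{itemize}

\section{SSP two-derivative methods}\label{sec:methods}
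Let $f:\mathbb R^d\to\mathbb R^d$ be smooth, consider the equation $u'=f(u)$, and write $\dot f:=f'f$. A $k$-step formula with current step size $h$ has the \emph{inputs} $Y_j=u_{n+j}$, $1-k\le j\le 0$. They belong to the times $t_n+c_jh$, where $c_{1-k}<\dots<c_0=0$ need not be equally spaced. The formula computes the \emph{stages}
\begin{equation}\label{butcher}
Y_i=\sum_{j\le0}\gamma_{ij}Y_j+\sum_{j=1}^s\Big(h\alpha_{ij}f(Y_j)+h^2\beta_{ij}\dot f(Y_j)\Big),\qquad 1\le i\le s,
\end{equation}
where $\sum_j\gamma_{ij}=1$, and returns $u_{n+1}=Y_s$. The usual Runge--Kutta update is included as a last stage at which nothing is evaluated. Derivatives at previous steps are included through stages that copy the inputs. Two stages with the same row of coefficients are equal, and we assume that such stages have been merged. The formula is \emph{diagonally implicit} if $\alpha_{ij}=\beta_{ij}=0$ for $j>i$.

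For small $h$ the implicit function theorem gives a smooth, locally unique solution of \eqref{butcher}. The formula has \emph{order $p$} if, for every $f$ and exact inputs, this solution satisfies $Y_s=u(t_n+h)+\order(h^{p+1})$.

\subsection{Unconditional strong stability preservation}
Let $\|\cdot\|$ be a convex functional. The hypotheses of \cite{GGHS} are that, for some $\hFE,\hBD>0$ and all $u$,
\begin{equation}\label{base}
\|u+\tau f(u)\|\le\|u\|\quad(0\le\tau\le\hFE),\qquad
\|u-\tau^2\dot f(u)\|\le\|u\|\quad(0\le\tau\le\hBD).
\end{equation}
We call the formula \emph{unconditionally SSP} if, whenever \eqref{base} holds, every solution of \eqref{butcher} with any inputs and any $h>0$ satisfies
\begin{equation}\label{mono}
\|Y_i\|\le\max_{j\le0}\|Y_j\|,\qquad 1\le i\le s.
\end{equation}

Consider systems of the form
\begin{equation}\label{form}
Y_i=\sum_{j=1-k}^sp_{ij}Y_j+ha_if(Y_i)-h^2b_i\dot f(Y_i),\qquad 1\le i\le s,
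\end{equation}
where, with $P:=(p_{ij})_{i,j=1}^s$,
\begin{equation}\label{signs}
p_{ij},\,a_i,\,b_i\ge0,\qquad \sum_{j=1-k}^sp_{ij}=1,\qquad I-P\text{ is invertible}.
\end{equation}
The last condition says that a chain of positive entries $p_{ij}$ leads from each stage to an input. It implies $P^m\to0$ and $(I-P)^{-1}\ge0$. Multiplication by $(I-P)^{-1}$ turns \eqref{form} into a formula \eqref{butcher}.

\begin{thm}\label{thm:char}
A formula \eqref{butcher} is unconditionally SSP if and only if it can be written in the form \eqref{form}--\eqref{signs}. For a diagonally implicit formula, $P$ can be taken strictly lower triangular.
\end{thm}

For diagonally implicit one-step formulae, the form \eqref{form} and its sufficiency are due to \cite{GGHS}. Necessity shows that the barriers below are consequences of the property \eqref{mono} itself. From now on, \eqref{form} is always understood to include \eqref{signs}.

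\subsection{Residuals and defects}
The \emph{abscissae} of the stages are determined by $c_i=\sum_jp_{ij}c_j+a_i$. For a polynomial $q$, define the \emph{residuals}
\[
R_i(q):=\sum_jp_{ij}q(c_j)+a_iq'(c_i)-b_iq''(c_i)-q(c_i),
\]
which vanish when $\deg q\le1$. The \emph{defects} $\delta_i(q)$ solve
\begin{equation}\label{defect}
\delta_i(q)=\sum_jp_{ij}\delta_j(q)+R_i(q)\quad(i\ge1),\qquad\delta_j(q)=0\quad(j\le0).
\end{equation}
Thus $\delta_i(q)$ is the error of stage $i$ for the problem $y'=q'(t)$, with $t_n=0$ and $h=1$. We write $\delta_i^{(m)}:=\delta_i(x^m)$. If $(w_1,\dots,w_s)\ge0$ is the last row of $(I-P)^{-1}$, then
\begin{equation}\label{weights}
\delta_s(q)=\sum_{i=1}^sw_iR_i(q).
\end{equation}
A formula of order $p\ge1$ has $c_s=1$ and $\delta_s^{(m)}=0$ for $m\le p$.

\section{Order barriers and existence of formulae of maximal order}\label{sec:main}
Together, the three theorems of this section give the following maximal orders of unconditionally SSP formulae. They are proved in Section \ref{sec:proofs}.
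\begin{center}
\begin{tabular}{lcc}
\hline
 & one step & $k\ge2$ steps, any step-size ratios\\
\hline
diagonally implicit & 6 & 7\\
fully implicit & 7 & 7\\
\hline
\end{tabular}
\end{center}

\subsection{Upper bounds on the order}
\begin{thm}\label{thm:barrier}
An unconditionally SSP formula \eqref{butcher} has order at most seven. If it is diagonally implicit and $k=1$, then its order is at most six.
\end{thm}

\begin{rem}
Previous steps are of no help without additional stages. For $s=1$ and $c_1=1$ we have $R_1\big((1-x)^3\big)>0$, so the order is at most two for every $k$.
\end{rem}

\subsection{One-step formulae}
\begin{thm}\label{thm:onestep}
There is an unconditionally SSP, diagonally implicit one-step formula of order six. There is an unconditionally SSP, fully implicit one-step formula of order seven.
\end{thm}

\subsection{Two-step formulae}
One previous value is enough to replace the coupling between the stages.

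\begin{thm}\label{thm:twostep}
For every step-size ratio $\omega>0$ there is an unconditionally SSP, diagonally implicit two-step formula of order seven with $c_{-1}=-\omega$.
\end{thm}

\begin{rem}
For $f=0$, the value $u_{n+1}$ is a convex combination of the inputs. As in \cite{HKLN}, these formulae are therefore zero-stable for every sequence of step sizes.
\end{rem}

\section{Two classes of schemes and low-order examples}\label{sec:blocks}
Call a stage \emph{quadratic} if $R_i$ vanishes on all polynomials of degree at most two. Then $R_i$ takes the same value on all monic cubics. Our constructions use only the following two kinds of quadratic stages.
\begin{itemize}
\item A \emph{Taylor step} of length $\lambda\ge0$ from $Y_j$ has $p_{ij}=1$, $a_i=\lambda$ and $b_i=\lambda^2/2$. It gives
\[
c_i=c_j+\lambda,\qquad\delta^{(3)}_i=\delta^{(3)}_j-\lambda^3.
\]
\item A \emph{blend} with weights $p_{ij}$ has $a_i=0$ and $b_i=\frac12\sum_jp_{ij}(c_j-c_i)^2$. It gives
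\[
c_i=\sum_jp_{ij}c_j,\qquad\delta_i^{(3)}=\sum_jp_{ij}\Big(\delta_j^{(3)}+(c_j-c_i)^3\Big).
\]
\end{itemize}
We will also need the numbers $\nu_i$ defined by
\[
\nu_i=\sum_jp_{ij}\nu_j+b_i\delta_i^{(3)}\quad(i\ge1),\qquad\nu_j=0\quad(j\le0).
\]

\subsection{The classes}
A \emph{scheme} is a one-step system \eqref{form} with $c_s>0$, all of whose stages are quadratic. We call $c_s$ its \emph{length}.
\begin{itemize}
\item The class $\A$ consists of the schemes with $P$ strictly lower triangular.
\item The class $\B$ consists of the schemes in which $\delta_j^{(3)}=0$ whenever $a_j>0$, or $j=s$, or $p_{ij}>0$ for some $i\le j$.
\end{itemize}
Each class is closed under four operations.
\begin{enumerate}
\item \emph{Rescaling.} Replacing $h$ by $\lambda h$ in $\Psi$, with $\lambda>0$, gives a scheme $\Psi^{[\lambda]}$. This multiplies $c_i$, $\delta_i^{(m)}$ and $\nu_i$ by $\lambda$, $\lambda^m$ and $\lambda^5$, respectively.
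\item \emph{Composition.} In $\Psi_2\circ\Psi_1$, the output defect $\delta^{(3)}$ of $\Psi_1$ is added to every $\delta_i^{(3)}$ of $\Psi_2$. In $\B$ this addend is zero, and the output values of $\delta^{(4)}$ and $\nu$ are additive.
\item \emph{Averaging.} Schemes of equal length are run from the same input, and their outputs are blended. This blend is a plain convex combination.
\item \emph{Joining.} Two schemes, possibly of different lengths, are run from the same input, and their outputs are blended with weights $\frac12,\frac12$. This blend has $R_i(x^3)=0$. One of the two outputs may be replaced by $Y_0$.
\end{enumerate}

\subsection{Examples}
\begin{exa}\label{ex:A}
A Taylor step of length one is the second-order method of \cite{GGHS}. It lies in $\A$ and has $\delta_s^{(3)}=-1$. Now take three such steps $Y_1,Y_2,Y_3$, followed by the blend
\[
Y_4=\tfrac23Y_0+\tfrac13Y_3-h^2\dot f(Y_4).
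\]
This scheme lies in $\A$, has length one, and has $\delta_s^{(3)}=\frac23(-1)+\frac13(-3+8)=1$.
\end{exa}

\begin{exa}\label{ex:ladder}
Suppose that values $Y_0$ and $Y_*$ with abscissae $0$ and $1$ are available, both with $\delta^{(3)}=0$. Fix $\rho\in[\frac12,\frac34]$. For $j=1,2,3$, let $Y_j$ be the blend of $Y_{j-1}$ and $Y_*$ with weights $\rho$ and $1-\rho$. Then
\[
c_j=1-\rho^j,\qquad\delta_j^{(3)}=\rho\,\delta_{j-1}^{(3)}+\rho(1-\rho)(2\rho-1)\rho^{3j-3},
\]
and hence
\[
\delta_3^{(3)}=\sigma(\rho):=\rho^3(1-\rho)(2\rho-1)(1+\rho^2+\rho^4)\ge0.
\]
A Taylor step of length $\sigma(\rho)^{1/3}$ from $Y_3$ gives a value $Y_4$ with $\delta_4^{(3)}=0$ and abscissa
\[
g(\rho):=1-\rho^3+\sigma(\rho)^{1/3}.
\]
We have $g(\frac12)=\frac78$. We also have $g(\frac34)>1$, because there $\sigma/\rho^3=\frac{962}{4096}>\frac{729}{4096}=\rho^6$. So the range of $g$ contains a neighborhood of $1$.

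Choose $\rho$ with $g(\rho)=1$ and put $Y_*:=Y_4$. This gives a coupled system \eqref{form} with four stages, each linked to $Y_0$ by a chain of positive weights. The abscissae and defects just computed solve its linear equations, which have unique solutions. The system is therefore a scheme of length one in $\B$.
\end{exa}

\begin{exa}\label{ex:B}
Compose $n$ copies of the last scheme, each rescaled by $c/n$. The result is a scheme in $\B$ of length $c$ whose $\delta_s^{(4)}$ and $\nu_s$ tend to zero as $n\to\infty$. Denote its output by $X_c$, and put $X_0:=Y_0$. We form two schemes in $\B$. In both, $\delta_s$ vanishes on cubics, so $\delta_s^{(4)}$ can be computed from any monic quartic.

(a) Blend $X_0$ and $X_3$ with weights $\frac23,\frac13$. This stage has $c=1$, $b=1$ and $\delta^{(3)}=2$. Follow it by a Taylor step of length $2^{1/3}$. On $(x-1)^4$ these two stages have the residuals $6$ and $-3\cdot2^{4/3}$. Hence, as $n\to\infty$,
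\[
\delta_s^{(4)}\to6-6\cdot2^{1/3}<0,\qquad\nu_s\to2>0.
\]

(b) Blend $X_3$ and $X_6$ with weights $\frac23,\frac13$, which gives $c=4$, $b=1$, $\delta^{(3)}=2$. Blend $X_6$ and $X_0$ with weights $\frac23,\frac13$, which gives $c=4$, $b=4$, $\delta^{(3)}=-16$. On $(x-4)^4$ the residuals are $6$ and $96$. The convex combination of the two blends with weights $\frac89,\frac19$ has $\delta_s^{(3)}=0$ and
\[
\delta_s^{(4)}\to16>0,\qquad\nu_s\to-\tfrac{16}3<0.
\]
We fix $n$ so large that the four quantities have the signs of their limits.
\end{exa}

\section{Conclusions}
Under the backward derivative condition, the unconditional SSP property is compatible with order six for diagonally implicit one-step methods. Coupling the stages, or using one previous step, gains exactly one further order. Additional stages and steps gain nothing beyond that.

The existence proofs do not estimate the number of stages, and the abscissae they produce may exceed one. We make no claim that the resulting formulae are efficient. The results do identify orders five to seven as the range in which a search for practical methods is worthwhile.

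\section{The proof of the theorem in Section \ref{sec:methods}}\label{sec:proofchar}
The device of prescribing $f$ at the stage values is familiar from necessity proofs for classical SSP methods; see \cite{Sp07}.

\begin{proof}[The proof of Theorem \ref{thm:char}]
\textbf{Step 1.} Assume \eqref{form}, and set $\xi:=ha_i/\hFE$ and $\eta:=h^2b_i/\hBD^2$. Then
\[
(1+\xi+\eta)Y_i=\sum_jp_{ij}Y_j+\xi\big(Y_i+\hFE f(Y_i)\big)+\eta\big(Y_i-\hBD^2\dot f(Y_i)\big).
\]
Divide by $1+\xi+\eta$. Convexity and \eqref{base} give $\|Y_i\|\le\sum_jp_{ij}\|Y_j\|$. Since the weights sum to one and $(I-P)^{-1}\ge0$, we obtain \eqref{mono}.

\textbf{Step 2.} Conversely, let \eqref{butcher} be unconditionally SSP. In the real variables $z_j$ ($j\le0$) and $\phi_j,\psi_j$ ($1\le j\le s$), consider the pairwise distinct linear forms
\[
z_i:=\sum_{j\le0}\gamma_{ij}z_j+\sum_{j=1}^s(\alpha_{ij}\phi_j+\beta_{ij}\psi_j),\qquad1\le i\le s.
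\]
Fix $i$. Let $S$ be the set of all indices $j\ne i$, inputs included; in the diagonally implicit case, take only the indices $j<i$. We claim that
\begin{equation}\label{implication}
z_j>0\ \ (j\in S),\quad\phi_i>0,\quad\psi_i<0\qquad\Longrightarrow\qquad z_i\ge0.
\end{equation}

Suppose that the premises hold and $z_i<0$. After a small perturbation, the numbers $z_1,\dots,z_s$ are distinct and all $\phi_j$ are non-zero. Choose a smooth scalar function $f$ such that:
\begin{itemize}
\item $f(z_j)=\phi_j$ and $f'(z_j)=\psi_j/\phi_j$ for each stage $j\in S\cup\{i\}$;
\item on $(-\infty,0]$, $f$ is non-negative, non-increasing, constant near $-\infty$ and zero near $0$;
\item the restriction of $f$ to $(0,\infty)$ has compact support in $(0,\infty)$.
\end{itemize}
Put $\|u\|:=\max(0,-u)$. For $u\le0$ we have $f(u)\ge0$ and $\dot f(u)\le0$. For $u>0$, both steps in \eqref{base} remain positive if $\tau$ is small, uniformly in $u$. Thus \eqref{base} holds.

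With $h=1$, the values $Y_j=z_j$ satisfy the equations for the stages in $S\cup\{i\}$. In the diagonally implicit case, the later stages can be solved one by one by the intermediate value theorem, since $f$ and $\dot f$ are bounded. Now $\|Y_i\|>0$, while the functional vanishes on all inputs. This contradicts \eqref{mono} and proves \eqref{implication}.

\textbf{Step 3.} The premises of \eqref{implication} can be satisfied: take all inputs equal to one and the other variables small. So the implication also holds with non-strict premises. Farkas' lemma gives an identity of linear forms
\begin{equation}\label{farkas}
z_i=\sum_{j\in S}p_{ij}z_j+a_i\phi_i-b_i\psi_i,\qquad p_{ij},a_i,b_i\ge0.
\end{equation}
Put $p_{ij}:=0$ for $j\notin S$. Setting all inputs to one and $\phi=\psi=0$ shows that $\sum_jp_{ij}=1$.

\textbf{Step 4.} If $I-P$ were singular, then $P$ would be stochastic and irreducible on some set $C$ of stages. Since $p_{ii}=0$, this set has at least two elements. Sum \eqref{farkas} over $C$ against a positive stationary vector. The terms $z_j$ cancel, so $a_i=b_i=0$ on $C$. Then $(z_i)_{i\in C}$ is always a fixed vector of an irreducible stochastic matrix, and the forms $z_i$, $i\in C$, coincide. This is a contradiction. Hence $I-P$ is invertible, and \eqref{farkas} shows that \eqref{form} is equivalent to \eqref{butcher}.
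\end{proof}

\section{The proofs of the theorems in Section \ref{sec:main}}\label{sec:proofs}
Throughout this section $t_n=0$.

\subsection{The proof of Theorem \ref{thm:barrier}}
Step 2 below adapts the classical sum-of-squares argument by which positive weights force high stage order; see \cite{Kr91}.

\begin{proof}
\textbf{Step 1.} By Theorem \ref{thm:char} we may use the form \eqref{form}. A stage $i\ne s$ with $a_i=b_i=0$ is a convex combination of other values, and we eliminate it by substitution. We then delete the stages with $w_i=0$, on which the remaining stages do not depend. These operations preserve \eqref{signs}, the output, and strict triangularity of $P$. So we may assume that $w_i>0$ for all $i$, and that $a_i+b_i>0$ for $i<s$.

\textbf{Step 2.} For $m\in\{2,3\}$ and $l\in\{0,1\}$, consider the system
\[
x'=1,\qquad y'=mx^{m-1},\qquad z'=x^l(y-x^m)^2,
\]
with the solution $(t,t^m,0)$. Since $y-x^m$ is a first integral, the last component of $\dot f$ is $l(y-x^m)^2$. With exact inputs, the stages satisfy $x_i=c_ih$ and $y_i-x_i^m=h^m\delta_i^{(m)}$. Therefore
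\[
z_s=h^{2m+l+1}\sum_{i=1}^sw_i\big(a_ic_i^{\,l}-l\,b_i\big)\big(\delta_i^{(m)}\big)^2.
\]
Taking first $l=0$ and then $l=1$, we find for a formula of order $p$ that
\begin{equation}\label{forced}
a_i\delta_i^{(m)}=0\ \text{ if }p\ge2m+1,\qquad b_i\delta_i^{(m)}=0\ \text{ if }p\ge2m+2.
\end{equation}

\textbf{Step 3.} Suppose that $p\ge8$. By \eqref{forced}, $\delta_i^{(2)}=\delta_i^{(3)}=0$ for $i<s$, and the order conditions give the same for $i=s$. By \eqref{defect}, every $R_i$ vanishes on cubics. So we may evaluate $R_i(x^4)$ on the polynomial $(x-c_i)^4$, and \eqref{weights} becomes
\[
\delta_s^{(4)}=\sum_{i,j}w_ip_{ij}(c_j-c_i)^4.
\]
A chain of positive entries $p_{ij}$ leads from the abscissa $c_s=1$ to an input, whose abscissa is at most zero. The sum is therefore positive, which contradicts $p\ge4$.

\textbf{Step 4.} Suppose that $k=1$, that $P$ is strictly lower triangular, and that $p\ge7$. The first stage has $p_{10}=1$ and $c_1=a_1$. Also $a_1+b_1>0$; for $s=1$ this holds because $c_s=1$. Direct computation gives
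\[
\delta_1^{(2)}=a_1^2-2b_1,\qquad\delta_1^{(3)}=2a_1^3-6a_1b_1.
\]
By \eqref{forced} with $m=2$, we have $b_1=a_1^2/2$, and hence $a_1>0$. Then $a_1\delta_1^{(3)}=-a_1^4\ne0$, contrary to \eqref{forced} with $m=3$.
\end{proof}

\subsection{The expansion of the error}
We use a linearized error recursion in the spirit of Albrecht \cite{Al}. On linear combinations $v$ of elementary differentials, define
\[
Jv:=f'v,\qquad Dv:=v'f,\qquad Nv:=(\dot f)'v=(DJ-JD+J^2)v.
\]
Two combinations are identified if they agree for every $f$. Let $\varphi_t$ be the exact flow, and put $f_m:=D^{m-1}f$, which is the $m$th time derivative of the solution.

The derivative of a matrix field $M$ along the flow acts as the commutator $[D,M]=DM-MD$. We therefore have the Taylor expansions
\[
v(\varphi_tu)\sim\sum_l\frac{t^l}{l!}D^lv,\qquad
f'(\varphi_tu)\sim\sum_l\frac{t^l}{l!}J_l,\qquad
(\dot f)'(\varphi_tu)\sim\sum_l\frac{t^l}{l!}N_l,
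\]
where the right-hand sides are evaluated at $u$, and
\[
J_0=J,\quad J_{l+1}=[D,J_l],\qquad N_0=N,\quad N_{l+1}=[D,N_l].
\]
Thus $J_l$ and $N_l$ are homogeneous non-commutative polynomials in $J,D$, of degrees $l+1$ and $l+2$. By the variational equation, the coefficient of $t^l$ in the Jacobian $\varphi_t'(u)$ is such a polynomial of degree $l$.

With each class we associate integers $m_0,m_1$ and finite-dimensional spaces $V_m$, $m_0\le m\le m_1$:
\begin{align*}
\A:&\quad m_0=3,\quad m_1=6,\quad V_3=\mathbb Rf_3;\\
\B:&\quad m_0=4,\quad m_1=7,\quad V_4=\mathbb Rf_4,\quad V_5=JV_4+DV_4+\mathbb RNf_3.
\end{align*}
In all remaining cases, $V_{m+1}:=JV_m+DV_m$.

\begin{lem}\label{lem:expansion}
Consider a system \eqref{form} with quadratic stages and exact inputs $Y_j=\varphi_{c_jh}u$, $j\le0$. In case $\B$, assume also that $a_i\delta_i^{(3)}=0$ for all $i$. Then
\[
Y_i=\varphi_{c_ih}u+\sum_{m=3}^{m_1}h^me_{i,m}(u)+\order(h^{m_1+1}),
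\]
where $e_{i,3}=\delta_i^{(3)}f_3/6$, and $e_{i,m}\in V_m$ for $m_0\le m\le m_1$. In case $\B$ we have moreover
\begin{equation}\label{e45}
e_{i,4}=\frac{\delta_i^{(4)}}{24}f_4,\qquad e_{i,5}+\frac{\nu_i}6Nf_3\in JV_4+DV_4.
\end{equation}
\end{lem}

\begin{proof}
Insert the exact solution into \eqref{form}. The residual of stage $i$ has the expansion $\sum_{m\ge3}h^mR_i(x^m)f_m/m!$. Since $I-P$ is invertible, the errors $E_i:=Y_i-\varphi_{c_ih}u$ equal $h^3\delta_i^{(3)}f_3/6+\order(h^4)$.

Linearize $f(Y_i)$ and $\dot f(Y_i)$ about $\varphi_{c_ih}u$. The neglected terms are $\order\big((a_ih+b_ih^2)|E_i|^2\big)$. This is $\order(h^7)$ in case $\A$. It is $\order(h^8)$ in case $\B$, where $a_i>0$ implies $E_i=\order(h^4)$. For $3\le m\le m_1$ we obtain
\begin{equation}\label{recursion}
e_{i,m}=\sum_{j=1}^sp_{ij}e_{j,m}+\frac{R_i(x^m)}{m!}f_m+\sum_{l\ge0}\frac{c_i^{\,l}}{l!}\Big(a_iJ_le_{i,m-1-l}-b_iN_le_{i,m-2-l}\Big),
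\end{equation}
with $e_{i,m}:=0$ for $m<3$.

In case $\A$, induction on $m$ gives $e_{i,m}\in V_m$. In case $\B$ we have $a_ie_{i,3}=0$, so the only terms not covered by the induction hypothesis are the multiples of $N_lf_3$. This field is a linear combination of $D^lNf_3$ and the fields $D^{l-r}Nf_{3+r}$, $1\le r\le l$. All of them lie in $V_{5+l}$. Finally, \eqref{e45} is read off from \eqref{recursion} with $m=4$ and $m=5$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:onestep}}
Fix one of the two classes, and write $e_m:=e_{s,m}$ for the error coefficients of a scheme in it. By Lemma \ref{lem:expansion}, $e_m=0$ for $m<m_0$. Rescaling by $\lambda$ multiplies $e_m$ by $\lambda^m$. Define
\[
\E_m:=\big\{(e_{m_0},\dots,e_m):\ \text{the scheme lies in the class and has length one}\big\}.
\]
This is a subset of $V_{m_0}\oplus\dots\oplus V_m$. It is non-empty by Examples \ref{ex:A} and \ref{ex:ladder}, and it is convex by averaging.

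A \emph{certificate of degree $m$} is a linear functional $\ell$ on $V_m$ such that $\ell(e_m)\ge0$ for every scheme in the class with $e_j=0$ for all $j<m$. By rescaling, it makes no difference whether the schemes in this definition are required to have length one. The next lemma is the main step in ruling out non-zero certificates.

\begin{lem}\label{lem:lift}
Let $m_0\le m<m_1$, and suppose that $0$ is an interior point of $\E_m$. Then every certificate of degree $m+1$ vanishes on $JV_m+DV_m$.
\end{lem}

\begin{proof}
Let $\ell$ be such a certificate, and let $v\in V_m$ be small. By assumption, the class contains schemes of length one with
\[
\Psi_\pm=\varphi_h\pm h^mv+h^{m+1}r_\pm+\order(h^{m+2}),\qquad\Psi_0=\varphi_h+\order(h^{m+1}).
\]

\textbf{Step 1.} We first use the commutator construction familiar from composition methods. Suppose that $\Psi_1,\Psi_2$ have lengths $\lambda_1,\lambda_2$ and errors $h^mv_i+h^{m+1}r_i+\order(h^{m+2})$, $i=1,2$. By Taylor expansion, the error of $\Psi_2\circ\Psi_1$ is
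\[
h^m(v_1+v_2)+h^{m+1}\big(r_1+r_2+\lambda_2Jv_1+\lambda_1Dv_2\big)+\order(h^{m+2}).
\]
By induction, the $n$-fold compositions $\Psi_\pm^n$ have the errors
\begin{equation}\label{eps}
\varepsilon_\pm=\pm h^mnv+h^{m+1}\Big(nr_\pm\pm\binom n2(J+D)v\Big)+\order(h^{m+2}).
\end{equation}
Hence $\Psi_-^n\circ\Psi_+^n$ has $e_j=0$ for $j\le m$, and
\[
e_{m+1}=n^2(J-D)v+n(r_++r_-).
\]
Letting $n\to\infty$ gives $\ell((J-D)v)\ge0$. The same holds for $-v$, so
\begin{equation}\label{bracket}
\ell(Jv)=\ell(Dv).
\end{equation}

\textbf{Step 2.} Let $H$ be the scheme of length one obtained by joining $Y_0$ and $\Psi_0^{[2]}$. We show that the class contains a scheme $\Theta$, of some length $\Lambda$, such that
\begin{equation}\label{corrected}
\Theta\circ H=\varphi_{(\Lambda+1)h}+h^{m+1}r_*+\order(h^{m+2})
\end{equation}
for some $r_*\in V_{m+1}$.

Let $E_H$ and $E_\Theta$ denote the errors of the two schemes, and put $\bar u:=\varphi_hu$. Both errors are $\order(h^{m_0})$, and $2m_0\ge m+1$. Therefore
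\[
\Theta(H(u))=\varphi_{(\Lambda+1)h}u+\varphi_{\Lambda h}'(\bar u)\,E_H(\varphi_{-h}\bar u)+E_\Theta(\bar u)+\order(h^{m+1}).
\]
Expand the second term on the right in powers of $h$, keeping $\bar u$ fixed. For $m_0\le j\le m$, the coefficient of $h^j$ is an element $\kappa_j(\Lambda)$ of $V_j$. It is a polynomial in $\Lambda$ of degree at most $j-m_0$. So the vector $\big(-\Lambda^{-j}\kappa_j(\Lambda)\big)_{j=m_0}^m$ tends to zero as $\Lambda\to\infty$, and it lies in $\E_m$ for some $\Lambda$. Rescaling a corresponding scheme by $\Lambda$ gives $\Theta$.

\textbf{Step 3.} We now join two branches that carry opposite errors and end at different times. For $n\ge1$ and $\lambda>0$, put $U_\pm:=\Psi_\pm^n(u)$. Join $U_-$ and $\Psi_0^{[2\lambda]}(U_+)$, that is, solve
\begin{equation}\label{join}
Z=\tfrac12\Big(U_-+\Psi_0^{[2\lambda]}(U_+)\Big)-\tfrac12\lambda^2h^2\dot f(Z),
\end{equation}
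and return $\Theta^{[\lambda]}(Z)$. This is a scheme in the class.

If both $U_\pm$ were equal to $\varphi_{nh}u$, the output would be $(\Theta\circ H)^{[\lambda]}(\varphi_{nh}u)$. By \eqref{corrected}, its error would be $\lambda^{m+1}h^{m+1}r_*+\order(h^{m+2})$. The actual values are $U_\pm=\varphi_{nh}u+\varepsilon_\pm$. The Jacobian of $\Psi_0^{[2\lambda]}$ is $I+2\lambda hJ+\order(h^2)$. By \eqref{eps}, the first term on the right of \eqref{join} is thus changed by
\[
\tfrac12\big(\varepsilon_-+(I+2\lambda hJ)\varepsilon_+\big)+\order(h^{m+2})
=h^{m+1}\Big(n\lambda Jv+\frac n2(r_++r_-)\Big)+\order(h^{m+2}).
\]
The map from that term to the output has Jacobian $I+\order(h)$. Consequently the scheme has $e_j=0$ for $j\le m$, and
\[
e_{m+1}=n\lambda Jv+\frac n2(r_++r_-)+\lambda^{m+1}r_*.
\]
Here $r_\pm$ and $r_*$ do not depend on $n$ or $\lambda$. Apply $\ell$, divide by $n$, and let $n\to\infty$. Then divide by $\lambda$ and let $\lambda\to\infty$. We obtain $\ell(Jv)\ge0$. The same holds for $-v$, so $\ell(Jv)=0$, and \eqref{bracket} gives $\ell(Dv)=0$.
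\end{proof}

\begin{prop}\label{prop:interior}
For each of the classes $\A$ and $\B$, and for $m_0\le m\le m_1$, the origin is an interior point of $\E_m$.
\end{prop}

\begin{proof}
\textbf{Step 1.} The space $V_{m_0}$ is one-dimensional. By Lemma \ref{lem:expansion}, Example \ref{ex:A} (for $\A$) and Example \ref{ex:B} (for $\B$) provide coefficients $e_{m_0}$ of both signs. Rescaling and convexity give the claim for $m=m_0$.

\textbf{Step 2.} Suppose that the claim holds for some $m<m_1$ and fails for $m+1$. By the separation theorem, some non-zero linear functional is non-negative on the convex set $\E_{m+1}$. Let $\ell$ be its restriction to $V_{m+1}$. Then $\ell$ is a certificate of degree $m+1$. It is non-zero, because the projection $\E_m$ of $\E_{m+1}$ contains a neighborhood of the origin. By Lemma \ref{lem:lift}, $\ell$ vanishes on $JV_m+DV_m$. This is a contradiction, except when the class is $\B$ and $m=4$.

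\textbf{Step 3.} In the remaining case we show that $\ell(Nf_3)=0$ as well. Compose the scheme of Example \ref{ex:B}(a) with $n$ copies of the scheme of Example \ref{ex:B}(b), each rescaled by $\lambda_n$. The two schemes have $\delta_s^{(4)}$ of opposite signs. So we can choose $\lambda_n$, proportional to $n^{-1/4}$, such that the composition has $\delta_s^{(4)}=0$, and hence $e_4=0$. The $n$ copies contribute $\order(n\lambda_n^5)=\order(n^{-1/4})$ to $\nu_s$. Thus $\nu_s>0$ for large $n$.

Exchanging the roles of (a) and (b) gives a scheme with $e_4=0$ and $\nu_s<0$. For both schemes, \eqref{e45} yields
\[
0\le\ell(e_5)=-\frac{\nu_s}6\,\ell(Nf_3).
\]
Hence $\ell(Nf_3)=0$. So $\ell$ vanishes on $V_5$, which is again a contradiction.
\end{proof}

\begin{proof}[The proof of Theorem \ref{thm:onestep}]
By Proposition \ref{prop:interior}, $0\in\E_{m_1}$. So $\A$ contains a scheme of length one and order six, and $\B$ contains one of length one and order seven. The former is diagonally implicit. Both are unconditionally SSP by Theorem \ref{thm:char}.
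\end{proof}

\subsection{The proof of Theorem \ref{thm:twostep}}
\begin{proof}
Consider two-step systems \eqref{form} with $c_{-1}=-\omega$, with $P$ strictly lower triangular, with quadratic stages, and with $a_i\delta_i^{(3)}=0$ for all $i$. We call their inputs and stages \emph{admissible values}. Case $\B$ of Lemma \ref{lem:expansion} applies to them.

\textbf{Step 1.} For every $c>-\omega$ there is an admissible value with abscissa $c$ and $\delta^{(3)}=0$. Indeed, suppose that $Y_*$ is such a value with abscissa $-\omega+L$, where $L>0$. Apply the three blends and the Taylor step of Example \ref{ex:ladder}, shifted and rescaled, to $Y_{-1}$ and $Y_*$. No coupling occurs, since $Y_*$ is already known. The result is another such value, with abscissa $-\omega+g(\rho)L$. We start from $Y_*=Y_0$ and $L=\omega$. The range of $g$ contains a neighborhood of $1$, so finitely many repetitions reach every $L>0$.

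\textbf{Step 2.} Take a scheme of length one in $\B$. Its abscissae are non-negative, since $(I-P)^{-1}\ge0$ and $a_i\ge0$. We show that its error vector $(e_4,\dots,e_7)$ is a limit of error vectors of admissible values with abscissa one and $\delta^{(3)}=0$.

Define $Y_1^0,\dots,Y_s^0$ in this order from the equations of the scheme, changing the sum $\sum_jp_{ij}Y_j$ as follows. For $1\le j<i$, replace $Y_j$ by $Y_j^0$. For $j\ge i$ with $p_{ij}>0$, replace $Y_j$ by the value from Step 1 with abscissa $c_j$. By the definition of $\B$, the latter stages have $\delta_j^{(3)}=0$ in the scheme too. Hence $Y_i^0$ has the same abscissa and the same $\delta^{(3)}$ as stage $i$ of the scheme, and it is admissible.

The same is then true of the iterates defined by
\[
Y_i^{n+1}=p_{i0}Y_0+\sum_{j=1}^sp_{ij}Y_j^n+ha_if(Y_i^{n+1})-h^2b_i\dot f(Y_i^{n+1}),\qquad n\ge0.
\]
Their error coefficients $e_{i,m}^{n+1}$ satisfy \eqref{recursion}, with $e_{j,m}^n$ in the first sum and with lower-degree coefficients of $Y_i^{n+1}$ in the last sum. The spectral radius of $P$ is less than one. Induction on $m$ therefore shows that $e_{i,m}^n\to e_{i,m}$ as $n\to\infty$, for all $m\le7$. The values $Y_s^n$ have the required property.

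\textbf{Step 3.} By Proposition \ref{prop:interior}, there are finitely many schemes of length one in $\B$ whose error vectors are the vertices of a full-dimensional simplex in $V_4\oplus\dots\oplus V_7$, with the origin in its interior. Replace each scheme by an admissible value from Step 2. If the approximations are close enough, the origin is still a convex combination of the error vectors. Take the same convex combination of these values as the last stage. The resulting two-step formula is diagonally implicit and has order seven. It is unconditionally SSP by Theorem \ref{thm:char}.
\end{proof}

\end{document}
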